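# The Reliability of the AWGN Channel with Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best error exponent $E(R)$ of an additive white Gaussian noise (AWGN) channel with an active AWGN feedback link, under expected power constraints. We give an interactive scheme whose exponent is at least $10/3$ times the modulo-lattice exponent of Ben-Yishai and Shayevitz, at every rate and every pair of signal-to-noise ratios in their setting. We also prove a converse for arbitrary schemes. The two bounds meet at zero rate. When the feedback link is the stronger one, they determine $E(R)$ within an absolute constant factor at all its continuity points. As $R$ approaches the capacity $C$, we show that $E(R)$ decays only as $1/\ln\frac{1}{C-R}$, and we find the coefficient within a factor of two. The converse technique also gives the exact exponent for any fixed number of messages, closing a gap left by Kim, Lapidoth and Weissman.

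## I. Introduction

With ideal feedback, the error probability over a Gaussian channel can decay doubly exponentially in the delay [2]. Any Gaussian noise on the feedback link restores a finite error exponent [3]. Ben-Yishai and Shayevitz [1] showed that at positive rates this exponent can still exceed the no-feedback one, provided the feedback link is strong enough. We ask how large it can be.

We use the model of [1]. Terminal A holds a message and reaches Terminal B over an AWGN channel with signal-to-noise ratio (SNR) $s$ and capacity $C$. Terminal B answers over an independent AWGN channel with SNR $t$. Both terminals may code, and the number of rounds is fixed.

Our first contribution is a scheme that achieves, for all $s,t>0$ and $0<R<C$, an exponent of at least

$$E_0(R)=\max\Big\{C-R,\ \frac{\Theta}{4}\Big\}+\frac{t}{3s}\,\Theta,\qquad \Theta=e^{2(C-R)}-1. \tag{1}$$

For $t\ge s$, this is at least $10/3$ times the exponent in the main reliability result of [1], its Theorem 2.

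Our second contribution is a converse. It shows that for $t\ge s$, and at all but countably many rates, the scheme with optimized powers is within a factor $13$ of the best possible. The factor tends to $2$ when the exponent is large. At the two ends of the rate interval we prove

$$\lim_{R\downarrow0}E(R)=s+t,\qquad \frac{\kappa t}{2}-o(1)\le E(R)\ln\frac1{C-R}\le \kappa t+o(1)\quad(R\uparrow C),$$

where $\kappa$ is an explicit function of $C$.

For example, take $s=20$ dB and $t=40$ dB, a setting considered in [1]. At $R=0.9C$ the lattice exponent of [1] is below $1.9$, while (1) exceeds $19$. At zero rate the best exponent quoted in [1] is about $2500$, and the true value is $10100$.

The scheme works as follows. Terminal A sends its message piece by piece using a tree code. Terminal B decodes each piece on arrival and echoes its decisions using a second tree code. Either terminal objects if its observations look atypical, and the message is then repeated at high power. An error therefore requires the noise to deceive both terminals. The converse bounds the cost of such a deception by joining A's view of one run of the protocol to B's view of another.

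*Related work.* For two messages, Kim, Lapidoth and Weissman [3] achieved the exponent $2(s+t)$ and proved upper bounds that do not match it. Palacio-Baus and Devroye [4] achieved $\frac{M}{M-1}(s+t)$ for $M$ messages, and left positive rates open. We show that these values are optimal. At positive rates, Chance and Love [5] concatenated a linear feedback code with a block code; see [6] for recent progress on the linear inner code. Formula (1) exceeds the exponent (3) of every such concatenation.

Several of our tools are borrowed. Rare high-power alarms are used in [3], [4]. For noiseless rate-limited feedback, Mirghaderi, Goldsmith and Weissman [7] echo tentative decisions, also block by block, and then retransmit at high power. Related ideas are error detection over a noisy feedback link [8], erasure decoding [9], and tree codes for interaction [10]. The converse adapts the cut-and-paste argument of communication complexity [11], and the converse in [3] also pairs views that are typical of different messages. We combine this with Elias's device of restricting a code to a small ball (see [12]) and with a standard information-spectrum estimate [13].

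*Organization.* Sections II and III give the notation and the setup, and Section IV collects preliminaries. Section V presents the scheme. Section VI gives the converse and its consequences.

## II. Notation and Definitions

Rates are in nats. We write

$$C(p)=\tfrac12\ln(1+p),\qquad I(\rho)=-\tfrac12\ln(1-\rho^2),\qquad [x]_+=\max\{x,0\}.$$

The standard Gaussian density, in any dimension, is $\phi$. We put $C=C(s)$ and $\Delta=C-R$, so that $\Theta=e^{2\Delta}-1$.

## III. Setup

Both noise variances are normalized to one. In round $\nu=1,\dots,N$,

$$Y_\nu=X_\nu+Z_\nu,\qquad \tilde Y_\nu=\tilde X_\nu+\tilde Z_\nu,$$

where the noises are independent standard Gaussians. The message $W$ is uniform over $M$ values. As in [1], the terminals may share randomness $\Omega$, independent of the message and the noises. The input $X_\nu$ is a function of $(\Omega,W,\tilde Y^{\nu-1})$, the input $\tilde X_\nu$ is a function of $(\Omega,Y^\nu)$, and the decision $\hat W$ is a function of $(\Omega,Y^N)$. The power constraints are

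$$\sum_\nu \mathbb E X_\nu^2\le Ns,\qquad \sum_\nu \mathbb E\tilde X_\nu^2\le Nt,\qquad s,t>0.$$

The paper [1] assumes $t>s$. We assume $t\ge s$ only where stated.

Let $p_e(N,M)$ be the infimum of $\Pr(\hat W\ne W)$ over all schemes. It is nondecreasing in $M$, since $\Omega$ can select a random subset of the messages. The reliability function is

$$E(R)=\limsup_{N\to\infty}-\frac1N\ln p_e\big(N,\lceil e^{NR}\rceil\big).$$

It is nonincreasing, so it equals its right limit $E(R+)$ at all but countably many rates.

## IV. Preliminaries

### A. Known Exponents

Let $E_r(p,R)$ be the classical achievable exponent without feedback at SNR $p$ [14], [15]. Write $R=I(\rho)$ with $\rho\ge0$. In the expurgated range $\rho/(1-\rho^2)\le p/4$, it equals $\frac p4(1-\rho)$. At higher rates its slope lies in $[-1,0]$, and it vanishes for $R\ge C(p)$.

Theorem 2 of [1] achieves

$$E_{\rm FB}(R)=\max_{K\in\mathbb N,\ L\ge1}\frac{\min\{E_r(\mathrm{SNR}_K,KR),\,E_p(L)\}}{2K},\qquad \mathrm{SNR}_K=s\Big(\frac{1+s}{1+Ls/t}\Big)^{K-1}. \tag{2}$$

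Here $E_p$ is the Poltyrev exponent, which satisfies $E_p(L)\le L/8$.

A linear inner code with $K$ rounds creates a Gaussian channel of some SNR $p$. The capacity bound gives $1+p\le(1+s)^K$, and the Elias–Butman bound gives $p\le K(s+t)$ (see [6]). The exponent obtained by concatenation as in [5] is thus at most

$$E_{\rm lin}(R)=\sup_{K,p}\frac1KE_r(p,KR), \tag{3}$$

where $p$ obeys these two bounds.

### B. Spheres and Balls

We use three standard facts.

- **(F1)** For $n\ge3$, the inner product of a uniform unit vector in $\mathbb R^n$ with a fixed unit vector has density at most $\sqrt n\,e^{-(n-3)I(\rho)}$ on $(-1,1)$.
- **(F2)** A random spherical code of power $p$ and rate below $C(p)$ has vanishing error probability under nearest-neighbor decoding [14].
- **(F3)** For fixed $r\ge0$, a ball of radius $a$ in $\mathbb R^n$ can be covered by $e^{nr+o(n)}$ balls of radius $ae^{-r}$ [16].

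### C. Power Profiles

Divide time into $K$ equal blocks. A *profile* of order $K$ is a list $(s_1,t_1,\dots,s_K,t_K)$ of nonnegative feedforward and feedback powers. Their averages are $\bar s$ and $\bar t$. Given a rate $R$, put

$$R_j=R-\frac1K\sum_{k<j}C(s_k),\qquad 1\le j\le K+1.$$

This is the part of the rate that cannot be delivered before block $j$. A *plan for $R$* is a finitely supported probability distribution on profiles of order $K$ such that $\mathbb E\bar s\le s$, $\mathbb E\bar t\le t$, and each of its profiles has $R_{K+1}\le0$.

*Window $j$* consists of blocks $j,\dots,K$ and has length $\tau_j=(K-j+1)/K$. It is *active* if $R_j>0$. Each block has a feedforward and a feedback *segment*, and $(p_i)=(s_j,t_j,\dots,s_K,t_K)$ denotes the segment powers in the window. An *allocation* assigns rates $r_i\ge0$ to these segments, with $\frac1K\sum_i r_i\le R_j$.

For $0\le\rho<1$ and $r=I(\rho)$, define

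$$\psi(p,\rho)=\min_{0\le c<1}\Big\{p(1-\rho)-c\sqrt{p(1-\rho^2)}+I(c)\Big\},\qquad f(p,r)=r+\psi(p,\rho).$$

For an active window, minimizing over allocations, let

$$D_j=\min\frac1K\sum_i p_ie^{-2r_i},\qquad J_j=\min\frac1K\sum_i f(p_i,r_i)-R_j.$$

The quantity $J_j$ will govern the scheme. The quantity $D_j$, a Gaussian distortion-rate function, will govern the converse. Define $\tilde D_j\le D_j$ in the same way as $D_j$, but summing over feedback segments only.

The next lemma is proved in Appendix A.

**Lemma 1.** Let $p,r\ge0$ and $\min\{r,C(p)\}\le q\le C(p)$. Then

1. $f(p,r)\ge C(p)$;
2. $f(p,r)\ge\frac13pe^{-2r}$;
3. $f(p,r)-q\ge\frac14\big((1+p)e^{-2q}-1\big)$;
4. $f(p,r)-q\ge\frac12pe^{-2q}-\sqrt p\,e^{-q}$.

**Lemma 2.** If $R_{K+1}\le0$, every active window satisfies

$$J_j\ge\tfrac13\tilde D_j,\qquad J_j\ge\Big[\tfrac12D_j-\sqrt{2\tau_jD_j}\Big]_+.$$

*Proof.* Fix an allocation. By Lemma 1(1) and $R_{K+1}\le0$,

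$$\frac1K\sum_{\text{feedforward}}f(p_i,r_i)\ge\frac1K\sum_{k\ge j}C(s_k)\ge R_j. \tag{4}$$

Applying Lemma 1(2) to the feedback segments gives the first bound. In particular, $J_j\ge0$.

By (4) we can choose $q_i\in[\min\{r_i,C(p_i)\},C(p_i)]$ with $\frac1K\sum q_i=R_j$. Then $x=\frac1K\sum p_ie^{-2q_i}\ge D_j$. Lemma 1(4) and Cauchy–Schwarz give $\frac1K\sum f(p_i,r_i)-R_j\ge x/2-\sqrt{2\tau_jx}$. The positive part of the right side is nondecreasing in $x$, which gives the second bound. ∎

## V. Improving Reliability

### A. Description of the Scheme

Fix a plan of order $K$ for a rate $R'$, and compute the $R_j$ from $R'$. Fix $\theta,\varepsilon\in(0,1)$ and a large constant $\alpha$. Each block has $n$ rounds.

**(A) Initialization.** The terminals draw a profile from the plan. Put

$$b_k=K\big([R_k]_+-[R_{k+1}]_+\big)\in[0,C(s_k)].$$

A message is written as $w=(w_1,\dots,w_K)$, where $w_k$ takes $\lceil e^{n\theta b_k}\rceil$ values. This accommodates at least $e^{n\theta KR'}$ messages. For each prefix $w^k$, the terminals draw independent uniform unit vectors $\mathbf e_k(w^k),\tilde{\mathbf e}_k(w^k)\in\mathbb R^n$.

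**(B) Iteration.** For $k=1,\dots,K$:

- In block $k$, Terminal A sends $\sqrt{ns_k}\,\mathbf e_k(w^k)$.
- Terminal B finds $\hat w_k$ by nearest-neighbor decoding among the extensions of $\hat w^{k-1}$.
- In block $k+1$, Terminal B sends $\sqrt{nt_k}\,\tilde{\mathbf e}_k(\hat w^k)$.

**(C) Verification.** A vector $\mathbf v$ *fits* the codeword $\sqrt{np}\,\mathbf e$ if $\mathbf z=\mathbf v-\sqrt{np}\,\mathbf e$ satisfies $\|\mathbf z\|\le(1+\varepsilon)\sqrt n$ and $|\langle\mathbf z,\mathbf e\rangle|\le\varepsilon\sqrt n$.

Suppose $w'$ first differs from $w$ in position $j$. Then $b_j>0$, so window $j$ is active. Let $\rho_i$ be the inner product of the unit vectors of $w$ and $w'$ in segment $i$ of that window. Call $w$ *crowded* if, for some $w'\neq w$, the numbers $I(\rho_i)$ do not form an allocation.

- Terminal B objects if some received block does not fit the corresponding codeword of $\hat w$.
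- Terminal A objects if $w$ is crowded, or if some received block does not fit the corresponding feedback codeword of $w$.

**(D) Retransmission and decoding.** In one further round, B sends $\alpha\sqrt n$ if it objects and $0$ otherwise.

The last $\lceil\varepsilon n\rceil$ rounds use a code consisting of the origin and one point per message, with minimum distance at least $\alpha\sqrt n$. A maximal packing of a ball of radius $\alpha'\sqrt n$ has at least $(\alpha'/\alpha)^{\varepsilon n}$ points, so such a code exists with all norms $O(\sqrt n)$.

Terminal A sends the point of $w$ if it objects or has just received more than $\alpha\sqrt n/2$. Otherwise it sends the origin. Terminal B finds the nearest code point and outputs the corresponding message, or $\hat w$ if that point is the origin.

### B. Main Result: The Error Exponent

Define

$$\underline E(R)=\sup\ \frac K{K+1}\,\min J_j. \tag{5}$$

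The supremum is over $K$, rates $R'>\frac{K+1}KR$, and plans of order $K$ for $R'$. The minimum is over the profiles of the plan and their active windows.

**Theorem 1.** For all $s,t>0$ and $0<R<C$,

$$E(R)\ge E(R+)\ge\underline E(R)\ge E_0(R).$$

This remains true with $\liminf$ in the definition of $E$.

**Corollary 1.** For $0<R<C$ we have $E_0(R)>E_{\rm lin}(R)$ and

$$E_{\rm FB}(R)\le\max\Big\{\frac\Delta2,\ \frac\Theta8,\ \frac{t\,\Theta}{32s}\Big\}. \tag{6}$$

Consequently, $E_0(R)\ge\frac{10}3E_{\rm FB}(R)$ whenever $t\ge s$.

The corollary is proved in Appendix B.

*Remark 1.* Step (D) relies on the power constraints being in expectation, as they are in [1]. It does not need exponentially large amplitudes. For fixed parameters, each terminal spends energy $O(N)$ on every sample path, although the constant may be large.

### C. Proof of Theorem 1

Fix a profile and a message $w$. Probabilities are over the code and the noise.

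*Objections are rare.* At most $2^Ke^{n\theta KR_j}$ sequences $w'$ first differ from $w$ in position $j$. For each of them, the $\rho_i$ in window $j$ are independent. By (F1),

$$\Pr\Big(\sum_iI(\rho_i)>KR_j\Big)\le(2\sqrt n)^{2K}e^{-(n-3)KR_j}.$$

Since $\theta<1$ and $R_j>0$, the probability that $w$ is crowded tends to zero. By (F2), $\hat w=w$ with probability tending to one. The fit tests are then passed with probability tending to one as well.

Step (D) therefore costs expected energy $o(n)$. The total length is $N=(K+1+\varepsilon)n+O(1)$, so both power constraints hold for large $n$.

*Errors in step (D).* B's signal is misread with probability at most $e^{-\alpha^2n/8}$. The final code point is misread only if the noise has norm at least $\alpha\sqrt n/2$. By Chernoff's bound this has probability at most $2^{\lceil\varepsilon n\rceil/2}e^{-\alpha^2n/16}$. Both exponents can be made as large as we wish by the choice of $\alpha$. Apart from these events, an error requires that $\hat w\ne w$ and that neither terminal objects.

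*One segment.* Let $\mathbf e,\mathbf e'$ be unit vectors, and write $\mathbf e=\rho\mathbf e'+\sqrt{1-\rho^2}\,\mathbf e''$ with $\mathbf e''$ a unit vector orthogonal to $\mathbf e'$. If $\sqrt{np}\,\mathbf e$ is sent, the output fits $\sqrt{np}\,\mathbf e'$ with probability

$$\int\phi(\mathbf z)\exp\Big(\sqrt{np}\,\langle\mathbf z,\mathbf e-\mathbf e'\rangle-np(1-\rho)\Big)d\mathbf z.$$

The integral is over $\|\mathbf z\|\le(1+\varepsilon)\sqrt n$ and $|\langle\mathbf z,\mathbf e'\rangle|\le\varepsilon\sqrt n$. On this set, with $c=\langle\mathbf z,\mathbf e''\rangle/\|\mathbf z\|$,

$$\sqrt{np}\,\langle\mathbf z,\mathbf e-\mathbf e'\rangle\le n|c|\sqrt{p(1-\rho^2)}+3n\varepsilon\sqrt p.$$

Under $\phi$, the variable $c$ has the density in (F1). Integrating over $c$ bounds the probability by

$$\exp\big(-n\psi(p,|\rho|)+3n\varepsilon\sqrt p+O(\ln n)\big), \tag{7}$$

uniformly in $\rho$.

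*All segments.* Suppose that $\hat w=w'$ first differs from $w$ in position $j$, and that nobody objects. Then $(I(\rho_i))$ is an allocation. In each feedforward segment of the window, the codeword of $w$ plus noise fits the codeword of $w'$. In each feedback segment the same holds with $w$ and $w'$ exchanged.

Given the code, these events involve independent noise vectors. Multiply the bounds (7), and average over the $\rho_i$ using (F1). The result is at most

$$\exp\big(-nK(J_j+R_j)+O(n\varepsilon)+O(\ln n)\big).$$

Summing over $w'$ and $j$ gives $\exp(-nK\min_jJ_j+O(n\varepsilon)+O(\ln n))$. Now average over the finitely many profiles, and let $\varepsilon\downarrow0$ and $\theta\uparrow1$. The exponent $\frac K{K+1}\min J_j$ is achieved at every rate below $\frac K{K+1}R'$. Other lengths $N$ are handled by adding a bounded number of idle rounds. Hence $E(R+)\ge\underline E(R)$.

*The closed form.* Take $R'\in(R,C)$ and the single profile $s_k=s$, $t_k=t$. Put $\Delta'=C-R'$. In an active window of length $\tau$, let $\bar r=R_j/\tau=C-\Delta'/\tau$. Any allocation has mean at most $\bar r$ on each of the two links.

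On the feedforward segments choose $q_i\in[\min\{r_i,C\},C]$ with mean $\bar r$, and apply Lemma 1(1) and 1(3). On the feedback segments apply Lemma 1(2). Jensen's inequality gives

$$J_j\ge\max\Big\{\Delta',\ \frac\tau4\big(e^{2\Delta'/\tau}-1\big)\Big\}+\frac{\tau t}3e^{-2\bar r}.$$

We have $se^{-2\bar r}\ge(1+s)e^{-2\bar r}-1=e^{2\Delta'/\tau}-1$. By convexity, $\tau(e^{2\Delta'/\tau}-1)\ge e^{2\Delta'}-1$. Thus $J_j\ge E_0(R')$. Letting $K\to\infty$ and then $R'\downarrow R$ completes the proof. ∎

## VI. The Limits of Interaction

### A. Main Result: The Reliability Function

**Theorem 2.** Let $R>0$ and $0<d<E(R)$. For every $K$ there is a plan of order $K$ for $R$ in which every active window of every profile satisfies

$$d\le D_j+\tfrac12\min\{\tau_j,R_j\}. \tag{8}$$

**Theorem 3.** Let $s,t>0$.

(a) For every fixed $M\ge2$,

$$\lim_{N\to\infty}-\frac1N\ln p_e(N,M)=\frac M{M-1}(s+t).$$

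Moreover, both $E(R)$ and $\underline E(R)$ tend to $s+t$ as $R\downarrow0$.

(b) For $0<R<C$,

$$\underline E(R)\ge\tfrac12E(R+)-\sqrt{2E(R+)}-\tfrac14.$$

If $t\ge s$, then also $\underline E(R)\le E(R+)\le13\,\underline E(R)$.

(c) Let $\kappa=1-\ln(2C)$ if $C\le\frac12$, and $\kappa=e^{1-2C}$ otherwise. As $R\uparrow C$,

$$\frac{\kappa t/2-o(1)}{\ln(1/\Delta)}\le\underline E(R)\le E(R)\le\frac{\kappa t+o(1)}{\ln(1/\Delta)}.$$

### B. Joining Two Runs

Fix any scheme and a time $m$, and condition on the history $H=(\Omega,Y^m,\tilde Y^m)$. Let $\mathbf U$, $\mathbf V$ and $\mathbf Z=\mathbf V-\mathbf U$ collect the inputs, outputs and noises of both links after time $m$. The terminals' *views* are $\mathsf A=(W,\tilde Y_{m+1}^N)$ and $\mathsf B=Y_{m+1}^N$.

Write $P(w|H)$ for the posterior of the message. With all densities conditional on $H$, let

$$\imath(a,b)=\ln\frac{p(a,b)}{p(a)p(b)},\qquad \imath=\imath(\mathsf A,\mathsf B).$$

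Primes denote a second copy of the message and of the remaining rounds, independent of the first given $H$. Put

$$\Xi=\langle\mathbf U-\mathbf U',\mathbf V-\mathbf V'\rangle.$$

**Lemma 3.** Almost surely,

$$\Pr(\hat W\ne W\mid H)\ge\mathbb E\Big[\mathbf 1\{\hat W=W\ne W'=\hat W'\}\,e^{(\imath+\imath'-\Xi)/2}\,\Big|\,H\Big]. \tag{9}$$

Moreover, for every $\beta>0$,

$$\Pr\Big(\hat W=W,\ P(W|H)\le\beta,\ e^{\imath}\le\tfrac1{N\beta}\Big)\le\frac1N. \tag{10}$$

*Proof.* For $a=(w,\tilde{\mathbf y})$ and $b=\mathbf y$, the chain rule gives

$$p(a,b)=P(w|H)\,\phi(\mathbf y-\mathbf x(a))\,\phi(\tilde{\mathbf y}-\tilde{\mathbf x}(b)).$$

Expanding the squares yields

$$\imath(\mathsf A,\mathsf B')+\imath(\mathsf A',\mathsf B)=\imath+\imath'-\Xi.$$

The left side of (9) equals $\mathbb E[\mathbf 1\{W\ne\hat W'\}e^{\imath(\mathsf A,\mathsf B')}\mid H]$. It also equals the same expression with the two copies exchanged. Average the two expressions, restrict to the event in (9), and apply the arithmetic–geometric mean inequality. This proves (9).

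On the event in (10), $p(a,b)\le p(a)p(b)/(N\beta)$. Under the product density, the event $\{\hat W=W,\ P(W|H)\le\beta\}$ has probability at most $\beta$. This proves (10). ∎

### C. Proof of Theorem 2

Take a sequence of schemes with $N\to\infty$, $\frac1N\ln M\to R$, and error probability at most $e^{-Nd}$. After adding idle rounds, we may assume $N=Kn$.

*Step 1: the plan.* The empirical powers of the $2K$ segments form a random profile $\Pi_N$. The power constraints make its laws tight, so along a subsequence it converges in law to some $\Pi$. By Fatou's lemma, the mean powers of $\Pi$ are at most $s$ and $t$.

We show that every profile $\pi$ in the support of $\Pi$ satisfies $R_{K+1}\le0$ and (8). This suffices: the mean of $(\bar s,\bar t)$ is a finite convex combination of its values on the support, and that combination is the required plan.

Fix such a $\pi$ and $\varepsilon>0$. Let $G_0$ be the event that $\hat W=W$, that $\|\Pi_N-\pi\|_\infty<\varepsilon$, and that the input $\mathbf U_i$ and noise $\mathbf Z_i$ of each of the $2K$ segments satisfy

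$$\big|\|\mathbf Z_i\|^2-n\big|\le n\varepsilon,\qquad |\langle\mathbf U_i,\mathbf Z_i\rangle|\le n\varepsilon.$$

The inner product is a sum of martingale differences, with second moment $\mathbb E\|\mathbf U_i\|^2=O(N)$. So the displayed conditions hold with probability tending to one. Since $\pi$ is in the support of $\Pi$, we get $\liminf\Pr(G_0)>0$.

*Step 2: the remaining uncertainty.* Let $j\le K+1$ and $m=(j-1)n$. Let $p(y^m,\tilde y^m)$ be the density of the outputs given $\Omega$. Define another density by

$$q(y^m,\tilde y^m)=q_0(y^m)\,\phi\big(\tilde y^m-\tilde x^m(y^m)\big),$$

where under $q_0$ the coordinates are independent centered Gaussians, with variance $1+s_k$ in block $k$. By Markov's inequality, $q\le Np$ at the observed outputs with probability at least $1-1/N$. In that case Bayes' rule gives

$$P(W|H)\le\frac NM\cdot\frac{\phi(Z^m)}{q_0(Y^m)}.$$

On $G_0$, the feedforward output of block $k$ has squared norm at most $n(1+s_k+4\varepsilon)$. That block therefore contributes a factor of at most $\exp(nC(s_k)+\frac52n\varepsilon)$ to the last ratio. For large $N$ we obtain

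$$P(W|H)\le\beta:=e^{-N(R_j-3\varepsilon)}. \tag{11}$$

For $j=K+1$, the decision $\hat W$ is a function of $H$. So $\hat W=W$ and (11) hold together with probability at most $\beta$. This probability stays bounded away from zero, so $R_{K+1}\le3\varepsilon$. As $\varepsilon$ is arbitrary, $R_{K+1}\le0$.

Now let window $j$ be active, and put $\tau=\tau_j$. Let $G$ be the part of $G_0$ on which (11) holds and $e^\imath>1/(N\beta)$. By (10), $\Pr(G)\ge g$ for some $g>0$ and all large $N$. With probability at least $g/2$, the history satisfies $\Pr(G|H)\ge g/2$. Condition on such a history. All estimates below are uniform in it.

*Step 3: localization.* Fix an allocation with $r:=\frac1K\sum r_i<R_j$, and let $\varepsilon$ be small enough that $r<R_j-3\varepsilon$. Put $\mathbf S=\mathbf U+\mathbf Z/2$. Then

$$\Xi=\|\mathbf S-\mathbf S'\|^2-\tfrac14\|\mathbf Z-\mathbf Z'\|^2. \tag{12}$$

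On $G$, the part $\mathbf S_i$ of $\mathbf S$ in segment $i$ lies in a ball of squared radius $n(p_i+\frac14+3\varepsilon)$. Cover this ball using (F3) with rate $r_i$. This partitions $G$ into at most $T=e^{Nr+o(N)}$ cells, on each of which every $\mathbf S_i$ stays in one small ball.

Call a cell $F$ *heavy* if $\Pr(F|H)\ge g/(4T)$. Heavy cells have total probability at least $g/4$, so

$$\sum_{F\text{ heavy}}\Pr(F|H)^2\ge\frac{g^2}{16T}. \tag{13}$$

Condition both copies on the same heavy cell. The covering gives

$$\operatorname{tr}\operatorname{Cov}(\mathbf S)\le N\Big(\frac1K\sum_ip_ie^{-2r_i}+\frac\tau2+6\varepsilon\Big).$$

Given $H$ alone, $\mathbf Z$ is a standard Gaussian vector in $\mathbb R^{2\tau N}$. Given also the cell, its density is at most $(4T/g)(2\pi)^{-\tau N}e^{-\tau N(1-\varepsilon)}$. Its differential entropy is then at least $\tau N\ln(2\pi e)-N(\tau\varepsilon+r)-o(N)$. The Gaussian maximum-entropy bound gives

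$$\operatorname{tr}\operatorname{Cov}(\mathbf Z)\ge2\tau Ne^{-\varepsilon-r/\tau}-o(N).$$

By (12), the conditional mean of $\Xi/2$ is at most $NB+o(N)$, where

$$B=\frac1K\sum_ip_ie^{-2r_i}+\frac\tau2\big(1-e^{-\varepsilon-r/\tau}\big)+6\varepsilon.$$

*Step 4: the error probability.* Within a heavy cell, every message has probability at most $4T\beta/g$, which tends to zero. Thus $W\ne W'$ with probability $1-o(1)$. Since $|\Xi|=O(N)$ on the cell, conditioning further on $W\ne W'$ changes the mean of $\Xi$ by $o(N)$.

Apply (9), then Jensen's inequality within each heavy cell, and then (13). Averaging over the histories retained in Step 2 gives

$$\Pr(\hat W\ne W)\ge\frac g2\cdot\frac1{N\beta}\cdot\frac{g^2}{16T}\,e^{-NB-o(N)}\ge e^{-NB-o(N)}.$$

Hence $d\le B$. Let $\varepsilon\downarrow0$, and note that $\tau(1-e^{-r/\tau})\le\min\{\tau,R_j\}$. Taking the infimum over allocations with $r<R_j$ gives (8), by continuity. ∎

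### D. Proof of Theorem 3

*(a)* The exponent $\frac M{M-1}(s+t)$ is achievable by [3, Eq. (15)] for $M=2$ and by [4, Theorem 2] in general.

For the converse, take schemes with vanishing error probability, and apply Lemma 3 with $m=0$ and $\beta=1$. The event

$$F=\{\hat W=W\ne W'=\hat W',\ \imath>-\ln N,\ \imath'>-\ln N\}$$

has probability tending to $1-1/M$. The copies are independent and identically distributed given $\Omega$, so

$$\mathbb E\|\mathbf U-\mathbf U'\|^2\le2\,\mathbb E\|\mathbf U\|^2\le2N(s+t).$$

Write $\Xi=\|\mathbf U-\mathbf U'\|^2+\langle\mathbf U-\mathbf U',\mathbf Z-\mathbf Z'\rangle$. The second term is a sum of martingale differences, with second moment at most $4N(s+t)$. By (9) and Jensen's inequality given $F$,

$$\Pr(\hat W\ne W)\ge\frac{\Pr(F)}N\exp\left(-\frac{N(s+t)+\sqrt{N(s+t)}}{\Pr(F)}\right).$$

This proves the first claim. Letting $M\to\infty$ gives $E(R)\le s+t$ for every $R>0$.

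For the matching bound, use the profile with $s_1=Ks$, $t_1=Kt$ and all other powers zero. For small $R'$ it is a plan, and only window 1 is active. We have $f(p,I(\rho))\ge p(1-\rho)-\sqrt p$, and all allocated rates vanish as $R'\downarrow0$. Hence

$$\liminf_{R\downarrow0}\underline E(R)\ge\frac K{K+1}\Big(s+t-\frac{\sqrt s+\sqrt t}{\sqrt K}\Big).$$

Let $K\to\infty$.

*(b)* Let $0<d<E(R+)$, and choose $R'>R$ with $d<E(R')$. For large $K$, the plan for $R'$ given by Theorem 2 is admissible in (5). Its active windows have $D_j\ge d-\frac12$, so Lemma 2 gives $J_j\ge\frac d2-\sqrt{2d}-\frac14$. Letting $K\to\infty$ and $d\uparrow E(R+)$ proves the first claim.

If $t\ge s$, replace every $t_k$ by $(s_k+t_k)/2$. The result is again a plan, with the same $R_j$. For any allocation in an active window of a modified profile, put

$$a=\frac1K\sum_{\text{feedforward}}f(p_i,r_i)-R_j,\qquad b=\frac1K\sum_{\text{feedback}}f(p_i,r_i).$$

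By (4), $a\ge0$. By Lemma 1(1), the inequality $C(s_k/2)\ge C(s_k)/2$, and (4), we have $b\ge R_j/2$. By Lemma 1(2), the original profile has $D_j\le3(a+R_j)+6b$. Therefore

$$d\le D_j+\tfrac12R_j\le3a+13b\le13(a+b).$$

The modified plan thus has $J_j\ge d/13$ throughout. The same limits prove the second claim.

Part (c) is proved in Appendix C. ∎

### E. Discussion

The logarithm in Theorem 3(c) comes from causality. Near capacity, new information is still arriving until a fraction of order $\Delta$ of the time remains. The noise can begin its deception at any earlier moment, so feedback energy is needed at each of about $\ln(1/\Delta)$ scales of the remaining time. By comparison, Appendix B shows that $E_{\rm FB}$ and $E_{\rm lin}$ are $O(\Delta)$.

The exact value of $E(R)$ at positive rates remains open. The factor two in (b) and (c) is the limiting ratio between $e^{-2r}$, which arises from covering, and $1-\sqrt{1-e^{-2r}}$, which arises from random packing. We have not optimized the constant $13$.

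For the concatenated exponent in Theorem 3 of [1], we give only an asymptotic comparison. Fix $s$ and $R$. An inner code there with $K$ rounds has log-alphabet size $O(K)$, and its error parameter $\delta$ satisfies $\ln(1/\delta)=O(\min\{t,(1+s)^K\})$. After division by $K$, the resulting exponent is $O(t/\ln t)$ as $t\to\infty$, whereas (1) grows linearly in $t$. Our scheme uses long random codes, and it does not address the short-delay capacity gap that is also studied in [1].

## Appendix A: Proof of Lemma 1

Write $r=I(\rho)$ and $y=pe^{-2r}=p(1-\rho^2)$. For the minimizing $c$,

$$f(p,r)=\frac y{1+\rho}-c\sqrt y+I(c)+I(\rho).$$

We use $I(x)\ge\frac{x^2}2+\frac{x^4}4$, and $\lambda y-c\sqrt y\ge-\frac{c^2}{4\lambda}$ for $\lambda>0$.

*(1)* Let $\xi=\sqrt{\rho^2+c^2(1-\rho^2)}$, so that $I(\xi)=I(\rho)+I(c)$. Cauchy–Schwarz gives $p\rho+c\sqrt y\le\xi\sqrt{p(1+p)}$. Hence $f\ge p-\xi\sqrt{p(1+p)}+I(\xi)$. This convex function of $\xi$ is minimized at $\xi^2=p/(1+p)$, where it equals $C(p)$.

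*(2)* Take $\lambda=\frac1{1+\rho}-\frac13$. The inequality $\frac1{4\lambda}\le\frac12+\rho^2$ is equivalent to $(1-\rho)(1-2\rho)^2\ge0$. The claim follows from

$$I(c)+I(\rho)\ge\frac{c^2}2+\frac{c^4+\rho^4}4+\frac{\rho^2}2\ge c^2\Big(\frac12+\rho^2\Big).$$

*(3)* Take $\lambda=\frac1{1+\rho}-\frac14$, so that $\frac1{4\lambda}=\frac{1+\rho}{3-\rho}\le\frac{1+\rho}2$. Also $I(c)+\frac{\rho^2}4\ge\frac{c^2(1+\rho)}2$. Hence $f-r\ge\frac14(y-\rho^2)$, which is the claim for $q=r$. For $q=C(p)$, the claim is (1). Intermediate values follow because $q+\frac14(1+p)e^{-2q}$ is convex in $q$.

*(4)* If $pe^{-2q}\le4$, the right side is nonpositive and (1) suffices. Otherwise $q<C(p)$, so $r\le q$. The function $u\mapsto u+\frac12pe^{-2u}-\sqrt p\,e^{-u}$ decreases as long as $pe^{-2u}\ge4$. Its value at $q$ is thus at most its value at $r$, which is at most $f(p,r)$. ∎

## Appendix B: Proof of Corollary 1

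We first show that for $R\le C(p)$,

$$E_r(p,R)\le\max\Big\{C(p)-R,\ \tfrac14\big((1+p)e^{-2R}-1\big)\Big\}. \tag{14}$$

Above the expurgated range, the slope bound gives the first term. In that range, $\rho/(1-\rho)\le p/2$. Therefore

$$(1+p)(1-\rho^2)-1-p(1-\rho)=\rho\big(p-(1+p)\rho\big)\ge0,$$

which gives the second term.

*The lattice exponent.* Fix $K$ and $L$ in (2). Put $x=(1+\mathrm{SNR}_K)e^{-2KR}$ and $z=1+Ls/t$. If $x\le e^{2\Delta}$, then (14) bounds the term in (2) by $\frac12\max\{\Delta,\Theta/4\}$.

Otherwise $\mathrm{SNR}_K>s$, so $K\ge2$ and $z<1+s$. Then $1+\mathrm{SNR}_K\le(1+s)^Kz^{1-K}$, that is, $xz^{K-1}\le e^{2K\Delta}$. Hence $z\le e^{2\Delta}$ and $L\le t\Theta/s$. The term in (2) is then at most $L/(16K)\le t\Theta/(32s)$. This proves (6).

If $t\ge s$, then $\Theta\ge2\Delta$ gives $E_0\ge\frac53\max\{\Delta,\Theta/4\}$. Also $E_0\ge t\Theta/(3s)$. Together with (6), these give the factor $10/3$.

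*Linear inner codes.* In (3) we may assume $KR<C(p)$. We have $\frac1K(C(p)-KR)\le\Delta$. The two bounds on $p$ give

$$\frac{(1+p)e^{-2KR}-1}{4K}=\frac p{4K}\Big(e^{-2KR}-\frac{1-e^{-2KR}}p\Big)\le\frac{s+t}4\cdot\frac{e^{2K\Delta}-1}{e^{2KC}-1}\le\frac{s+t}{4s}\,\Theta.$$

The last step holds because $(u^K-1)/(u-1)$ is nondecreasing for $u>1$. By (14), $E_{\rm lin}\le\max\{\Delta,\frac{s+t}{4s}\Theta\}<E_0$. ∎

## Appendix C: Analysis Near Capacity

Put $\Lambda=\ln(1/\Delta)$ and $K=\lceil\Lambda/\Delta\rceil$. All limits are as $\Delta\downarrow0$, with $s$ and $t$ fixed. Let $t_{(i)}$ be the feedback power in the $i$th block counted from the end. A window with $m$ blocks has length $\tau=m/K$.

Let $x_0=2C$ if $C\le\frac12$, and $x_0=e^{2C-1}$ otherwise. The nonincreasing function $r^*(x)=\frac12[\ln(x_0/x)]_+$ satisfies

$$\int_0^1r^*(x)\,dx=C,\qquad\int_0^1e^{-2r^*(x)}\frac{dx}x=\kappa.$$

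*Lower bound.* Take $R'=C-\Delta/2$, which exceeds $\frac{K+1}KR$ for small $\Delta$. Use the single profile with $s_k=s$ and

$$t_{(i)}=\begin{cases}aK/i,&i<K\Lambda^{-3},\\ 2aK/i,&i\ge K\Lambda^{-3}.\end{cases}$$

Choose $a$ so that $\bar t=t$. Then $a\sim t/\Lambda$.

A window has $R_j=\tau C-\Delta/2$. If it is active, then $m>\Lambda/(2C)\to\infty$, and its allocations satisfy $\sum r_i\le mC$. Let

$$\chi(x)=\min_{r\ge0}\Big\{\frac{e^{-2r}}x+\frac{2r}{x_0}\Big\}.$$

The minimum is attained at $r^*(x)$. So $\chi$ is nonincreasing and has integral $\kappa+2C/x_0$ over $(0,1)$. For the feedback rates of any allocation,

$$\sum_{i\le m}\frac{e^{-2r_i}}i\ge\frac1m\sum_{i\le m}\chi(i/m)-\frac{2C}{x_0}=\kappa-o(1).$$

The same estimate holds with both sums restricted to $i\ge m/\Lambda$, because $\int_0^{1/\Lambda}\chi\to0$.

If $\tau<\Lambda^{-2}$, then $D_j\ge\tilde D_j\ge a(\kappa-o(1))$, and the second bound of Lemma 2 gives $J_j\ge a(\kappa/2-o(1))$. If $\tau\ge\Lambda^{-2}$, all blocks with $i\ge m/\Lambda$ have doubled power. Then $\tilde D_j\ge2a(\kappa-o(1))$, and the first bound of Lemma 2 gives $J_j\ge a(2\kappa/3-o(1))$. These estimates are uniform over active windows, which proves the lower bound.

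*Upper bound.* Let $0<d<E(R)$, and take the plan of Theorem 2. By concavity, each of its profiles has $\bar s\ge s_R:=e^{2R}-1$. Also $s-s_R=O(\Delta)$. The plan average of

$$\bar t+\frac{\bar s-s_R}{\Delta\sqrt\Lambda}$$

is therefore at most $t+o(1)$. So some profile has $\bar t\le t+o(1)$ and $\bar s\le s+O(\Delta\sqrt\Lambda)$. Fix this profile.

Let $\ell$ be the tangent line to $C(\cdot)$ at $s$. The function $\ell(\cdot)-C(\cdot)$ is convex, nonnegative, and zero only at $s$. Since $R_{K+1}\le0$,

$$0\le\frac1K\sum_k\big(\ell(s_k)-C(s_k)\big)\le\ell(\bar s)-R=O(\Delta\sqrt\Lambda).$$

Consider windows with $\Lambda^2\le m\le K/\Lambda$. For these, $\Delta\sqrt\Lambda=o(\tau)$ uniformly. If $\sigma$ is the mean feedforward power in the window, Jensen's inequality gives $\ell(\sigma)-C(\sigma)=o(1)$. Hence $\sigma=s+o(1)$, and

$$R_j\ge R-\ell(\bar s)+\tau\ell(\sigma)=\tau(C-o(1)).$$

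Fix $\theta\in(0,1)$. Give rate $\theta r^*(i/m)$ to the $i$th feedback segment from the end, and rate zero to the feedforward segments. For small $\Delta$ this is an allocation. By (8),

$$d\le\frac1K\sum_{i\le m}t_{(i)}e^{-2\theta r^*(i/m)}+O(m/K). \tag{15}$$

Multiply (15) by $1/m$ and sum over $\Lambda^2\le m\le K/\Lambda$. The function $m\mapsto m^{-1}e^{-2\theta r^*(i/m)}$ is decreasing. Its sum over $m\ge\max\{i,\Lambda^2\}$ is therefore at most $\Lambda^{-2}+\kappa_\theta$, where $\kappa_\theta=\int_0^1e^{-2\theta r^*(x)}dx/x$. We obtain

$$(1-o(1))\,\Lambda d\le(t+o(1))(\kappa_\theta+\Lambda^{-2})+O(1/\Lambda),$$

uniformly in $d$. Thus $\limsup\Lambda E(R)\le\kappa_\theta t$. By dominated convergence, $\kappa_\theta\to\kappa$ as $\theta\uparrow1$. ∎
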